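\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}

\title{A Short Proof for the Polytope-Collision Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Polytope-Collision Problem} asks, for a matrix $\A$ and polytopes $P_1$ and $P_2$, whether $\A^nP_1$ meets $P_2$ for some $n\in\NN$. Almagor, Ouaknine, and Worrell proved that in dimension at most three the problem is in $\PSPACE$.

We give a short proof of their theorem, for arbitrary real-algebraic input. We show that if the polytopes ever collide, then they do so within exponentially many steps. By repeated squaring, the whole problem is then a single existential sentence over the reals, of polynomial length.

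As in earlier work, the bound on the number of steps rests on Baker's theorem. However, the argument needs no decomposition of polytopes, no reduction to invertible matrices, no Taylor estimates, and no previous result on orbit problems, and the algorithm never computes an eigenvalue.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A matrix $\A$ moves a point $x$ along the \emph{orbit} $x,\A x,\A^2x,\ldots$, and the basic algorithmic question about an orbit is whether it visits a given target. Kannan and Lipton~\cite{KL86} answered this question in polynomial time when the target is a point. Chonev, Ouaknine, and Worrell dealt with subspaces of dimension at most three~\cite{COW16}, and then with polytopes~\cite{COW15}. For the latter they obtained a $\PSPACE$ algorithm in dimension three, and showed that an algorithm in dimension four would settle open questions in Diophantine approximation.

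In program verification, an orbit is one run of a linear loop and the target is a set of error states. To prove the loop safe one must consider all admissible inputs at once, so the starting point is replaced by a set. This leads to the \textbf{3D Polytope-Collision Problem} (\textbf{3DPCP}). An instance consists of a matrix $\A\in\RR^{3\times3}$ and two polytopes $P_1,P_2\subseteq\RR^3$, each given by finitely many inequalities $v^Tx\ge c$, where all the numbers involved are real algebraic. The polytopes may be unbounded or of lower dimension, and $\A$ may be singular. We call $n\in\NN$ a \emph{collision time} if $\A^nP_1\cap P_2\neq\emptyset$, and the question is whether a collision time exists. Dimensions one and two are included by padding with zeros.

We give a new proof of the following result.

\begin{theorem}[Almagor, Ouaknine, and Worrell~\cite{AOW17}]
\label{thm:main}
3DPCP belongs to $\PSPACE$.
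\end{theorem}

The original proof classifies the ways in which two polytopes can meet, and reduces to the case of an invertible matrix. Collisions at a vertex are passed to the algorithm of~\cite{COW15}. Collisions of an edge with a face are turned into systems of exponential inequalities, and these are solved by separate procedures according to the eigenvalues of $\A$. The main procedure combines Baker's theorem with effective Taylor approximations of a trigonometric polynomial near its zeros. The same authors extended this analysis to semialgebraic sets~\cite{AOW19} and to first-order queries~\cite{AOW21}. Karimov, Ouaknine, and Worrell~\cite{KOW20} built on it to decide LTL properties of a single orbit in dimension three; see Karimov's thesis~\cite{Kar23} for further developments.

We derive Theorem~\ref{thm:main} from a statement that mentions no algorithm.

\begin{theorem}
\label{thm:bound}
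There is an absolute constant $c\in\NN$ such that every instance of 3DPCP of bit length $s$ that has a collision time has one below $2^{s^c}$.
\end{theorem}

Our approach is as follows. In Section~\ref{sec:signs} we observe that whether $n$ is a collision time depends only on the signs of certain polynomials of bounded degree in the entries of $\A^n$. For $n=2k$, and likewise for $n=2k+1$, each of these has the form $\sum_i r_i^kf_i(z_k)$, where $z_k$ is either $k$ or a point $\gamma^k$ rotating on the unit circle. In Section~\ref{sec:bound} we show that for large $k$ the sign of such a sum is that of its first nonzero term, and that the signs of all the $f_i(z_k)$ can be reproduced at a time that is at most exponential. In Section~\ref{sec:conclusions} we deduce both theorems.

Two things keep the proof short. First, nothing in Sections~\ref{sec:signs} and~\ref{sec:bound} has to be computed, so we need only bound the degrees and heights of the numbers that occur. Second, we keep all the terms of each sum, rather than a dominant part and a remainder. A term is then allowed to vanish, and one comparison of terms serves for real eigenvalues, periodic rotations, and irrational rotations.

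Several of the ingredients come from earlier work. Fourier--Motzkin elimination, and the comparison of terms by means of Baker's theorem, are both used in~\cite{AOW17}, and the passage from arbitrary sets to polynomial sign conditions is the starting point of~\cite{AOW19,AOW21}. The idea of factoring a polynomial in $\gamma^k$ before applying Baker's theorem goes back to the work on the Skolem Problem in low order~\cite{MST84,Ver85}; see also~\cite{Kar23}. The closest in spirit is~\cite{KOW20}, which also bounds the relevant time horizon first, and whose Lemma~2 is the pigeonhole argument that we reproduce in Case~2 of Lemma~\ref{lem:return}. Apart from elementary properties of heights, the only results that we use without proof are Theorems~\ref{thm:baker} and~\ref{thm:canny} below.

\section{Mathematical Tools}
\label{sec:tools}
Throughout, $s\ge2$ is the bit length of the instance. All implied constants are absolute, and \emph{bounded} means $O(1)$.

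\subsection{Algebraic numbers}
\label{sec:numbers}
As in~\cite{AOW17}, an algebraic number in the input is given by the list of coefficients of its minimal polynomial over $\ZZ$, together with an open disc, of rational centre and radius, that isolates it from the other roots.

If $x$ has degree $d$ and minimal polynomial $a\prod_{i=1}^d(Y-x_i)\in\ZZ[Y]$, its \emph{height} is
\[
h(x)=\frac1d\log\Big(|a|\prod_{i=1}^d\max\{1,|x_i|\}\Big).
\]
The following properties are standard (see~\cite[Chapter~3]{Wal00}; the second is Cauchy's bound on roots, applied at every place).
\begin{enumerate}
\setlength\itemsep{0pt}
\item[(H1)] $h(x\pm y)\le h(x)+h(y)+\log2$ and $h(xy)\le h(x)+h(y)$. For $x\ne0$ and $j\in\ZZ$, $h(x^j)=|j|h(x)$.
\item[(H2)] A root of a monic polynomial with algebraic coefficients $c_i$ has height at most $\log2+\sum_ih(c_i)$.
\item[(H3)] If $x\neq0$, then $\big|\log|x|\big|\le\deg(x)h(x)$.
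\item[(H4)] If $x$ has degree $d$, and $H$ is the largest modulus of a coefficient of its minimal polynomial, then $2^{-d}H\le e^{dh(x)}\le(d+1)H$.
\end{enumerate}

Define the \emph{size} of $x$ to be $\max\{\deg(x),h(x)\}$. By (H4), there are at most $2^{O(K^3)}$ algebraic numbers of size at most $K$.

We call a number \emph{simple} if it is algebraic of size $s^{O(1)}$. The input numbers are simple, by (H4). By (H1) and (H2), \emph{so is every number obtained from simple numbers in a bounded number of steps, each of which is a field operation or takes a root of a nonzero polynomial of bounded degree}. Such a number involves only boundedly many of the input numbers, so the degree of the field generated by the entire input never matters. By (H3), a nonzero simple number has modulus between $2^{-s^{O(1)}}$ and $2^{s^{O(1)}}$.

We use Baker's theorem in the following weak form. It is a special case of Matveev's bound~\cite{Mat00}, as stated in~\cite[Theorem~9.4]{BMS06}, and it also follows from~\cite{BW93}.

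\begin{theorem}
\label{thm:baker}
There is an absolute constant $C$ with the following property. If $\gamma$ and $\xi$ are nonzero elements of a number field of degree $D$, and $k\ge2$ is an integer with $\gamma^k\neq\xi$, then
\[
\log|\gamma^k\xi^{-1}-1|\ \ge\ -CD^6\,(1+h(\gamma))\,(1+h(\xi))\,\log k.
\]
\end{theorem}

\subsection{Existential theory of the reals}
An \emph{existential sentence} has the form $\exists y_1\cdots\exists y_m\,\sigma$, where $\sigma$ is a Boolean combination of polynomial equations and inequalities in $y_1,\ldots,y_m$, with integer coefficients written in binary.

\begin{theorem}[Canny~\cite{Can88}]
\label{thm:canny}
Whether an existential sentence holds over $\RR$ can be decided in $\PSPACE$.
\end{theorem}

\section{From 3DPCP to Sign Conditions}
\label{sec:signs}
In this section we replace the two polytopes by a family of real sequences whose signs determine the collision times. A sign is one of $-$, $0$, and $+$.

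\subsection{Eliminating the polytopes}
Let $X$ be a $3\times3$ matrix of indeterminates, and let $\RR[X]$ be the ring of polynomials in its entries.

\begin{lemma}
\label{lem:tests}
There is a finite set $\Q\subseteq\RR[X]$ of polynomials, of degree at most $8$ and with simple coefficients, such that for every $M\in\RR^{3\times3}$ the signs of the numbers $Q(M)$, $Q\in\Q$, determine whether $MP_1$ meets $P_2$.
\end{lemma}

\begin{proof}
We list everything that Fourier--Motzkin elimination could inspect. The conditions $x\in P_1$ and $Xx\in P_2$ form a system of inequalities $\ell\ge0$, where $\ell=\ell_0+\ell_1x_1+\ell_2x_2+\ell_3x_3$ and each $\ell_i\in\RR[X]$ has degree at most $1$. Let $L_3$ be the set of these forms $\ell$, and for $j=3,2,1$ put
\[
L_{j-1}=\{\ell-\ell_jx_j:\ell\in L_j\}\ \cup\ \{\ell_j\ell'-\ell'_j\ell:\ell,\ell'\in L_j\}.
\]
The forms in $L_j$ involve only $x_1,\ldots,x_j$. Let $\Q$ be the set of all coefficients $\ell_i$ of forms in $L_0\cup\dots\cup L_3$. Each of the three rounds at most doubles the degree in $X$, and each form is built from at most eight input inequalities by boundedly many operations. Thus the polynomials in $\Q$ have degree at most $8$ and simple coefficients.

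Given $M$, put $S_3=L_3$, and let $S_{j-1}\subseteq L_{j-1}$ consist of the forms $\ell-\ell_jx_j$ with $\ell\in S_j$ and $\ell_j(M)=0$, and the forms $\ell_j\ell'-\ell_j'\ell$ with $\ell,\ell'\in S_j$ and $\ell_j(M)>0>\ell'_j(M)$. At $X=M$, the system $S_{j-1}$ says that the constraints of $S_j$ without $x_j$ hold, and that every lower bound that $S_j$ places on $x_j$ is at most every upper bound. So $S_{j-1}$ is solvable iff $S_j$ is. Hence $MP_1$ meets $P_2$ iff $\ell_0(M)\ge0$ for all $\ell\in S_0$. Both the construction of $S_0$ and this last condition depend on $M$ only through the signs of the $Q(M)$.
\end{proof}

\subsection{A closed form}
We consider even and odd times separately. Fix $t\in\{0,1\}$ and write $M_k=\A^{2k+t}$. We attach to $\A$ a curve $\Gamma$ and points $z_k\in\Gamma$, for $k\ge2$.
\begin{itemize}
\setlength\itemsep{0pt}
\item In the \emph{real case}, where all eigenvalues of $\A$ are real, let $\Gamma=(0,\infty)$ and $z_k=k$.
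\item In the \emph{complex case}, where the eigenvalues are $\rho\in\RR$ and $\alpha,\co\alpha\notin\RR$, let $\Gamma$ be the unit circle $\TT$ and $z_k=\gamma^k$, where $\gamma=\alpha/\co\alpha$.
\end{itemize}
The eigenvalues, and hence $\gamma$, are simple numbers.

\begin{lemma}
\label{lem:form}
For every $Q\in\Q$ there is an identity
\begin{equation}
\label{eq:form}
Q(M_k)=r_1^kf_1(z_k)+\dots+r_u^kf_u(z_k)\qquad(k\ge2),
\end{equation}
where $u\ge0$ is bounded, $r_1>\dots>r_u>0$ are simple, and each $f_i$ is real-valued on $\Gamma$ and of the form
\begin{equation}
\label{eq:factor}
f(z)=b\,z^a(z-\xi_1)\cdots(z-\xi_d),
\end{equation}
with bounded integers $a$ and $d\ge0$, and nonzero simple numbers $b,\xi_1,\ldots,\xi_d$.
\end{lemma}

\begin{proof}
Let $E_\lambda$ be the projection onto the generalised eigenspace of an eigenvalue $\lambda$, along the other generalised eigenspaces. Its entries are simple, since they are obtained by Gaussian elimination on matrices of bounded dimension. As $2k+t\ge3$, the eigenvalue $0$ contributes nothing to $M_k$. In the real case, the binomial theorem gives
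\[
M_k=\sum_{\lambda\neq0}(\lambda^2)^k\sum_{j=0}^2\binom{2z_k+t}{j}\lambda^{t-j}(\A-\lambda I)^jE_\lambda .
\]
In the complex case, the eigenvalues are distinct and $\alpha^{2k}=(\alpha\co\alpha)^kz_k$, so
\[
M_k=(\rho^2)^k\rho^tE_\rho+(\alpha\co\alpha)^k\big(z_k\,\alpha^tE_\alpha+z_k^{-1}\,\co{\alpha^tE_\alpha}\big),
\]
where the first term is omitted if $\rho=0$. In both cases, every entry of $M_k$ is a sum of at most three terms $r^kf(z_k)$, with $r>0$ and with $f$ a Laurent polynomial of bounded degree that is real on $\Gamma$. Substitute these sums into $Q$, expand, collect the terms with equal $r$, discard those in which $f$ is the zero polynomial, and factor the remaining $f$. This takes boundedly many steps, so all the resulting numbers are simple.
\end{proof}

\section{Bounding the Collision Time}
\label{sec:bound}
Fix an identity~\eqref{eq:form} for each $Q\in\Q$. Let $\F$ be the set of all functions $f_i$ in these identities, and let $Z$ be the finite set consisting of their nonzero roots together with $1$ and $-1$.

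\subsection{The first nonzero term gives the sign}
We begin by collecting the estimates that we need.

\begin{lemma}
\label{lem:estimates}
There is a positive integer $K=s^{O(1)}$ for which the following hold.
\begin{enumerate}
\setlength\itemsep{0pt}
\item[(a)] In each identity~\eqref{eq:form} we have $u\le K$, and $r_{i+1}/r_i\le1-2^{-K}$ for $1\le i<u$.
\item[(b)] The elements of $Z$ have size at most $K$ and modulus at most $2^K$, and distinct elements are at least $2^{-K}$ apart. In the complex case, $\gamma$ has size at most $K$.
\item[(c)] If $f\in\F$ or $f(z)=z-1$, and $k\ge2$, then either $f(z_k)=0$ or $k^{-K}\le|f(z_k)|\le k^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), apply (H3) to the simple numbers $1-r_{i+1}/r_i$, $\xi$, and $\xi-\xi'$, where $\xi,\xi'\in Z$ are distinct.

For (c), suppose that $f(z_k)\ne0$. It suffices to show that $\big|\log|y|\big|\le s^{O(1)}\log k$ for each of the boundedly many factors $y$ of $f(z_k)$ in~\eqref{eq:factor}. For $y=b$ this is (H3), and for $y=z_k^a$ it is clear. Let $y=z_k-\xi$. In the real case, $y$ has degree $\deg(\xi)$ and height at most $h(\xi)+\log(2k)$, so (H3) applies again. In the complex case, $|y|=|\xi|\,|\gamma^k\xi^{-1}-1|\le1+|\xi|$, and the bound follows from (H3) for $\xi$ and Theorem~\ref{thm:baker} with $D\le\deg(\gamma)\deg(\xi)$.
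\end{proof}

Fix such a $K$, and put $N=(3K2^K)^2$.

\begin{lemma}
\label{lem:first}
For $k\ge N$, the sign of~\eqref{eq:form} is that of the first nonzero number among $f_1(z_k),\ldots,f_u(z_k)$, and is $0$ if there is no such number.
\end{lemma}

\begin{proof}
Let $f_i(z_k)$ be the first nonzero number, and divide~\eqref{eq:form} by $r_i^k$. By Lemma~\ref{lem:estimates}, the $i$-th term now has modulus at least $k^{-K}$, while the moduli of the later terms add up to at most
\[
Kk^K(1-2^{-K})^k\ \le\ k^{2K}e^{-k/2^K}\ <\ k^{-K}.
\]
The last inequality holds because $3K\log k<3K\sqrt k\le k/2^K$ for $k\ge N$.
\end{proof}

\subsection{Late signs also occur early}

\begin{lemma}
\label{lem:return}
There is an integer $N'=2^{s^{O(1)}}$, with $N'\ge N$, such that for every $k\ge N'$ there is an integer $m\in[N,N']$ for which $f(z_m)$ and $f(z_k)$ have the same sign for all $f\in\F$.
\end{lemma}

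\begin{proof}
Let $B=2^{O(K^3)}$ be the number of algebraic numbers of size at most $K$, and put $N'=N+B+7\cdot2^{(K+4)(K+1)}$. In the real case, no $f\in\F$ has a root in $[N,\infty)$, since $N>2^K$, so we take $m=N$. Consider now the complex case.

\emph{Case 1: $\gamma$ is a root of unity, or $\gamma^k\in Z$.} Either way, $kh(\gamma)=h(\gamma^k)\le K$. Since $B\le k$, the $B+1$ powers $\gamma^0,\ldots,\gamma^B$ all have height at most $K$, and their degrees are at most $\deg(\gamma)\le K$. Two of them must therefore coincide, so $\gamma^q=1$ for some $1\le q\le B$. Choose $m\in[N,N+B]$ with $m\equiv k\pmod q$. Then $z_m=z_k$.

\emph{Case 2: otherwise.} Then $\gamma^k$ lies in a component $J$ of $\TT\setminus Z$. This is an open arc between two distinct points of $Z$, so its length is at least $2^{-K}$. Every $f\in\F$ is real, continuous, and nonzero on $J$, so it suffices to find $m\in[N,N']$ with $\gamma^m\in J$.

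Among the points $\gamma^{2j}$ with $0\le j\le2^{K+3}$, two are at arc distance at most $2\pi/2^{K+3}<2^{-K}$. Thus $\gamma^q=e^{i\theta}$ for some $2\le q\le2^{K+4}$ and $|\theta|<2^{-K}$. As $\gamma$ is not a root of unity, Lemma~\ref{lem:estimates}(c) gives $|\theta|\ge|\gamma^q-1|\ge q^{-K}$. The points $\gamma^{N+jq}$ with $0\le j\le7q^K$ therefore make a full turn of the circle, in steps shorter than $J$. One of them lies in $J$, and its exponent is at most $N+7q^{K+1}\le N'$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

\subsection{Proof of Theorem~\ref{thm:bound}}
Let $n=2k+t$ be a collision time, with $t\in\{0,1\}$. If $k<N'$, then $n<2N'$. Otherwise, take $m$ as in Lemma~\ref{lem:return}. By Lemma~\ref{lem:first}, $Q(M_m)$ and $Q(M_k)$ have the same sign for every $Q\in\Q$, so by Lemma~\ref{lem:tests}, $2m+t$ is also a collision time. In both cases there is a collision time that is at most $2N'+1=2^{s^{O(1)}}$.\qed

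\subsection{Proof of Theorem~\ref{thm:main}}
Let $w=s^c$, with $c$ as in Theorem~\ref{thm:bound}, and consider the following sentence, in which $X_0,\ldots,X_w$ range over $\RR^{3\times3}$ and $x$ ranges over $\RR^3$:
\[
\exists X_0,\ldots,X_w,x:\quad X_0=I\ \wedge\ \bigwedge_{j=0}^{w-1}\big(X_{j+1}=X_j^2\ \vee\ X_{j+1}=\A X_j^2\big)\ \wedge\ x\in P_1\ \wedge\ X_wx\in P_2 .
\]
By induction, the possible values of $X_j$ are exactly the matrices $\A^n$ with $0\le n<2^j$. By Theorem~\ref{thm:bound}, the sentence is therefore true iff a collision time exists.

To obtain integer coefficients, replace each input number, given by a polynomial $p$ and a disc of centre $a+bi$ and radius $\delta$, by an existentially quantified variable $y$ subject to $p(y)=0$ and $(y-a)^2+b^2<\delta^2$, and clear denominators. The result is an existential sentence that can be written down in polynomial time, and Theorem~\ref{thm:canny} decides it in $\PSPACE$.\qed

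\subsection{Discussion}
The proof is a polynomial-time reduction from 3DPCP to the existential theory of the reals, so any upper bound for that theory carries over. In particular, two recent preprints~\cite{Mei26,OAI26} place the theory in the counting hierarchy; we have not relied on them.

The bound in Theorem~\ref{thm:bound} has to be exponential. If $\A(x_1,x_2,x_3)=(x_1+x_2,x_2,x_3)$, $P_1=\{(0,1,0)\}$, and $P_2=\{x:x_1\ge2^j\}$, then the instance has length $O(j)$ and the first collision time is $2^j$.

Finally, dimension three is essential only in Lemma~\ref{lem:form}, where it ensures that a single parameter $z_k$ suffices. In dimension four, a matrix may have two independent rotations, or a rotation together with a nontrivial Jordan block, and there one meets the Diophantine obstacles identified in~\cite{COW15}.

\end{document}
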